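\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\newcommand{\sC}{\mathscr C}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathbf D}
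\newcommand{\mf}{\mathfrak}
\newcommand{\Omt}{\check\Omega}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\del}{\partial}
\newcommand{\dif}{\mathrm d}
\newcommand{\bw}{{\textstyle\bigwedge}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The generalized Lipman--Zariski problem for complete intersections]{The generalized Lipman--Zariski problem for complete intersections and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graf asked when an $n$-dimensional singularity must be smooth if its sheaf $\Omega^{[p]}$ of reflexive $p$-forms is free for some $1 \le p \le n-1$. We prove that this holds for all reduced complete intersections, with no condition on the singular locus. In fact, we compute the projective dimension of $\Omega^{[p]}$ at every singular point of a complete intersection: it is $p$ if the singular locus has codimension at least $p+2$, and it is infinite otherwise.

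Among the singularities that are covered, \'etale in codimension one, by a complete intersection, we then classify those for which $\Omega^{[p]}$ has finite projective dimension. For $p = n-1$, only cones over Veronese embeddings occur. Finally, we answer the weak form of Graf's question for arbitrary reduced singularities.

The main tool is a trace formula, which forces certain partial Euler characteristics attached to the Jacobian matrix to vanish.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Lipman--Zariski problem~\cite{Lip65} asks whether a complex variety with locally free tangent sheaf is smooth. Graf extended it to forms of higher degree. Write $\Omega_X^{[p]}$ for the double dual of the sheaf $\Omega_X^p$ of K\"ahler $p$-forms, and $\Omt_X^p$ for $\Omega_X^p$ modulo torsion.

\begin{ques}[{Generalized Lipman--Zariski problem, \cite[Questions~1.2 and~1.3]{Gra15}}] \label{ques:LZ}
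Let $(x \in X)$ be a singularity of dimension $n$.
\begin{enumerate}
\item When does the freeness of $\Omega_X^{[p]}$, for one $1 \le p \le n-1$, force $X$ to be smooth?
\item (Weak form.) When does the freeness of $\Omt_X^p$, for one $1 \le p \le n$, force $X$ to be smooth?
\end{enumerate}
\end{ques}

The first part needs a hypothesis on $X$. Let $V_{n,r}$ be the cone over the $r$-th Veronese embedding of $\P^{n-1}$, that is, the quotient of $\C^n$ by the scalar action of the group $\mu_r$ of $r$-th roots of unity. Then $\Omega^{[p]}_{V_{n,r}}$ is free whenever $r$ divides $p$. Moreover, a singular normal surface with free tangent sheaf has recently been announced~\cite{OAI26}. On its product with $\C^{n-2}$, all the sheaves $\Omega^{[p]}$ are free.

Graf proved two theorems on the first part. If $X$ is normal, and either log canonical or smooth in codimension two, then $\Omega_X^{[n-1]}$ is free only for the cones $V_{n,r}$ with $r \mid n-1$ \cite[Thm.~1.6]{Gra15}. If $X$ is a hypersurface which is smooth in codimension two, then the answer is positive for all $p$ \cite[Thm.~1.8]{Gra15}. He also settled the weak form for normal hypersurfaces \cite[Thm.~1.9]{Gra15}.

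In \cite[Sec.~1.4]{Gra15}, he asked whether the hypersurface theorem survives when $X$ is singular in codimension two, or even non-normal, and he conjectured that his results extend to complete intersections. Miller and Vassiliadou~\cite{MV19} obtained the extension to complete intersections which are smooth in codimension two. Without a bound on the singular locus, the classical case of the tangent sheaf is due to Scheja and Storch~\cite{SS72} for hypersurfaces and to K\"allstr\"om~\cite{Kal11} for complete intersections.

Here we remove the condition on the singular locus for all $p$. At the same time, we replace freeness by the much weaker condition of finite projective dimension.

\subsection{Main results}

A singularity is a germ of a \emph{reduced} complex space. The projective dimension $\pd$ of a sheaf on $(x \in X)$ is that of its stalk over $\O_{X,x}$. By analytification, the results apply to complex algebraic varieties as well.

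\subsubsection{Complete intersections}

\begin{thm}[Projective dimension of differential forms] \label{thm:main}
Let $(x \in X)$ be a non-smooth complete intersection singularity of dimension $n$, and let $d \ge 1$ be the codimension of its singular locus at $x$.
\begin{enumerate}
\item For $1 \le p \le n-1$, we have
\[ \pd \Omega_X^{[p]} = \begin{cases} p, & p \le d-2, \\ \infty, & p \ge d-1. \end{cases} \]
\item For $1 \le p \le n$, we have
\[ \pd \Omt_X^p = \begin{cases} p, & p \le d-1, \\ \infty, & p \ge d, \end{cases}
\qquad
\pd \Omega_X^p = \begin{cases} p, & p \le d, \\ \infty, & p \ge d+1. \end{cases} \]
\end{enumerate}
\end{thm}

The finite values come from well-known resolutions, cf.~\cite{Vet70, Leb74, MV19}. The point of the theorem is that in all other cases there is no finite free resolution at all. Since the value $0$ never occurs, we obtain the following.

\begin{cor}[Generalized Lipman--Zariski problem for complete intersections] \label{cor:ci}
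A complete intersection singularity of dimension $n$, normal or not, is smooth as soon as one of the sheaves $\Omega_X^{[1]}, \dots, \Omega_X^{[n-1]}$ is free. \qed
\end{cor}

\subsubsection{Singularities with a complete intersection cover}

A \emph{complete intersection cover} of a normal singularity $(x \in X)$ is a finite surjective map $\pi \colon (y \in Y) \to (x \in X)$, \'etale in codimension one, where $Y$ is a normal complete intersection. Quotient singularities have such covers, and so do terminal threefold singularities \cite[Sec.~5.3]{KM98}. In this class, the Veronese cones and the complete intersections turn out to be the two extreme cases of a single construction.

\begin{thm}[Classification] \label{thm:cover}
Let $\pi \colon (y \in Y) \to (x \in X)$ be a complete intersection cover of an $n$-dimensional normal singularity, and let $1 \le p \le n-1$. Then $\pd \Omega_X^{[p]} < \infty$ if and only if there are a divisor $r$ of $p$ and an embedding
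\[ Y = \{ f_1 = \dots = f_c = 0 \} \subset (0 \in \C^{n+c}), \qquad c \ge 0, \]
with the following properties.
\begin{enumerate}
\item All monomials in the $f_l$ have degree at least two and congruent to $1$ modulo~$r$.
\item The map $\pi$ is the quotient by the scalar action of $\mu_r$.
\item The singular locus of $Y$ is empty or has codimension at least $p+2$.
\end{enumerate}
In this situation, either $c = 0$, so that $X \cong V_{n,r}$ and $\Omega_X^{[p]}$ is free, or $c > 0$ and $\pd \Omega_X^{[p]} = p$.
\end{thm}

For $p = n-1$, condition (3) says that $Y$ is smooth. This leads to two extensions of Graf's theorem on $(n-1)$-forms.

\begin{cor}[The case of $(n-1)$-forms] \label{cor:n-1}
Let $(x \in X)$ be a normal singularity of dimension $n \ge 2$ which satisfies one of the following conditions.
\begin{enumerate}
\item It has a complete intersection cover, and $\pd \Omega_X^{[n-1]} < \infty$.
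\item It has a complete intersection cover at each point outside an analytic subset of codimension at least three, and $\Omega_X^{[n-1]}$ is free.
\end{enumerate}
Then $(x \in X) \cong V_{n,r}$ for some divisor $r$ of $n-1$.
\end{cor}

For instance, $V_{3,2}$ is the only non-smooth terminal threefold singularity on which $\Omega^{[2]}$ has a finite free resolution.

\subsubsection{Arbitrary singularities}

The weak form of Question~\ref{ques:LZ} needs no hypothesis on $X$. As a consequence, normality is automatic in Corollary~\ref{cor:n-1} and in \cite[Thm.~1.6]{Gra15}.

\begin{thm}[Weak generalized Lipman--Zariski problem] \label{thm:weak}
Let $(x \in X)$ be any singularity of dimension $n$, and let $1 \le p \le n$.
\begin{enumerate}
\item If $\Omt_X^p$ is free, then $(x \in X)$ is smooth.
\item If $\pd \Omega_X^{[p]} < \infty$, then $(x \in X)$ is normal.
\end{enumerate}
\end{thm}

\subsection{Outline of proofs}

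Theorem~\ref{thm:weak} is a short deduction from Nobile's theorem on the Nash blow-up, combined with Lipman's argument for normality in~\cite{Lip65}.

For Theorem~\ref{thm:main}, we follow~\cite{Gra15, MV19} in viewing the sheaves of $p$-forms as kernels, images and cokernels in a generalized Koszul complex $K$ of the Jacobian matrix. The freeness results in those papers rest on depth estimates. These cannot suffice when $d = 2$, because they do not see the characteristic, whereas the surface $\{ ab = t^\ell \}$ has free tangent sheaf in characteristic $\ell$ \cite[\S 7]{Lip65}. We use the following result instead, in which $\lambda$ denotes length.

\begin{thm}[Vanishing of truncated Euler characteristics] \label{thm:key}
Let $k$ be a field of characteristic zero and $R = k[[v_1, \dots, v_e]]/(f_1, \dots, f_c)$, where the $f_l$ form a regular sequence in the maximal ideal. Let $S \to R$ be a ring homomorphism, and let $u$ be an $e \times c$ matrix over $S$ which maps to $(\del f_l / \del v_i)$. Let $M$ be an $S$-module annihilated by the $c \times c$ minors of $u$, let $L$ be a resolution of $M$ by finite free $S$-modules, and set $K = L \otimes_S R$.

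Suppose that, for some $j \ge 0$, the modules $H_0(K), \dots, H_j(K)$ have finite length and $\coker(K_{j+1} \to K_j)$ has finite projective dimension over $R$. Then
\[ \sum_{i=0}^j (-1)^i \lambda \big( H_i(K) \big) = 0. \]
\end{thm}

We apply this at the generic point of a component of the singular locus. We do not need $X$ to be a product along that component: the derivatives in the directions of the component only add rows to the Jacobian matrix, and Theorem~\ref{thm:key} allows for this. The full Euler characteristic of $K$ vanishes too, for dimension reasons. By a theorem of Lichtenbaum and Hochster, $K$ is then exact in all degrees above $j$. In the range we need, this contradicts the Auslander--Buchsbaum formula.

To prove Theorem~\ref{thm:key}, we let the fundamental class of $R$ act on complexes with finite length homology. On a perfect complex, the trace of this action detects the Euler characteristic. On the truncations of $K$, the action is zero. The idea of recovering lengths from Jacobians by traces is old. It appears in the trace formula for finite complete intersections~\cite{SS75}, in Lipman's Hochschild approach to residues~\cite{Lip87}, and in the residue formulas of Ang\'eniol and Lejeune-Jalabert~\cite{ALJ89}. We give a direct proof of the version we need.

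Theorem~\ref{thm:cover} follows from Theorem~\ref{thm:main} by pulling back a free resolution to $Y$ and examining the action of the Galois group on it.

\subsection{Open problems}

Our method needs a complete intersection in order to produce the finite complex $K$. We have not been able to decide whether Corollary~\ref{cor:n-1}(1) holds for all klt singularities. For Gorenstein ones, $\Omega_X^{[n-1]}$ is the tangent sheaf, and the question becomes a case of the Herzog--Vasconcelos conjecture, which predicts that a tangent sheaf of finite projective dimension is free. More generally, one may ask whether a klt singularity with $\pd \Omega_X^{[p]} < \infty$ always has a complete intersection cover when $2 \le p \le n-1$.

\section{Preparations}

This section collects the results from the literature on which the proofs depend.

\subsection{Global conventions}

The smooth and singular loci of $X$ are denoted by $X_\sm$ and $X_\sg$. Complexes are indexed homologically, with $C[d]_i = C_{i-d}$. The derived category of a ring $R$ is $\D(R)$. A complex is \emph{perfect} if it is isomorphic in $\D(R)$ to a bounded complex of finite free modules. For a bounded complex with homology of finite length, we set $\chi(C) = \sum (-1)^i \lambda(H_i(C))$.

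\subsection{Depth and projective dimension}

We freely use the Auslander--Buchsbaum formula $\pd M + \depth M = \depth R$, valid for nonzero finite modules of finite projective dimension over a noetherian local ring.

\begin{lem}[Acyclicity lemma] \label{lem:acyclic}
Let $R$ be a Cohen--Macaulay local ring, and let $0 \to F_s \to \dots \to F_0$ be a complex of finite free modules with $s \le \dim R$. If $H_i(F)$ has finite length for all $i > 0$, then $H_i(F) = 0$ for all $i > 0$.
\end{lem}

\begin{proof}
This is a special case of \cite[Ch.~I, Lemme~1.8]{PS73}.
\end{proof}

\subsection{Partial Euler characteristics}

\begin{thm}[Serre, Lichtenbaum, Hochster] \label{thm:chi}
Let $Q$ be a regular local ring containing a field, and let $M$, $M'$ be finite $Q$-modules whose tensor product has finite length. Set
\[ \chi_j = \sum_{i \ge j} (-1)^{i-j} \lambda \big( \Tor_i^Q(M, M') \big). \]
\begin{enumerate}
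\item If $\dim M + \dim M' < \dim Q$, then $\chi_0 = 0$.
\item If $j \ge 1$ and $\chi_j = 0$, then $\Tor_i^Q(M, M') = 0$ for all $i \ge j$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Ch.~V, Sec.~B]{Ser00}. For (2), see \cite{Lic66} and the main theorem of \cite{Hoc84}.
\end{proof}

\subsection{Tate resolutions}

The notation $Q \langle \cdots \rangle$ means that we adjoin exterior variables in odd degrees and polynomial variables in even degrees.

\begin{thm}[Tate] \label{thm:Tate}
Let $Q$ be a noetherian local ring containing $\mathbb Q$. Let $t_1, \dots, t_e$ and $g_1, \dots, g_c$ be regular sequences in $Q$, with $g_l = \sum_i a_{il} t_i$. Then the differential graded algebra
\[ \big( Q/(g) \big) \langle \xi_1, \dots, \xi_e, \eta_1, \dots, \eta_c \rangle, \qquad
\del \xi_i = t_i, \quad \del \eta_l = \sum_i a_{il} \xi_i, \]
where $\deg \xi_i = 1$ and $\deg \eta_l = 2$, is a free resolution of $Q/(t)$ over $Q/(g)$.
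\end{thm}

\begin{proof}
See \cite[Thm.~4]{Tat57}. In characteristic zero, divided power algebras are polynomial algebras.
\end{proof}

\subsection{Generalized Koszul complexes} \label{sec:koszul}

Fix $n, c \ge 1$. Let $S = \C[u_{il}]$ be the polynomial ring on the entries of an $(n+c) \times c$ matrix $u$. We regard $u$ as a map from $W = S^c$ to $V = S^{n+c}$, and we let $I \subset S$ be its ideal of $c \times c$ minors. For $0 \le q \le n$ there is a complex $L^q$, concentrated in degrees $0, \dots, n+1$, with
\[ L^q_i = \begin{cases}
\Sym^{q-i} W^* \otimes \bw^i V^*, & 0 \le i \le q, \\
\Sym^{i-q-1} W \otimes \bw^{n+1-i} V, & q+1 \le i \le n+1.
\end{cases} \]
Within each of the two ranges, the differentials are the Koszul maps induced by $u^*$ and $u$, respectively. They are joined by the map
\[ \del_{q+1} \colon \bw^{n-q} V \lto \bw^{n+c-q} V \cong \bw^q V^*, \]
which is the wedge product with all the columns of $u$.

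\begin{thm}[The generic complexes] \label{thm:generic}
The ideal $I$ has height $n+1$. The complex $L^q$ is a free resolution of the module $M^q$, where $M^0 = S/I$ and $M^q = \Sym^q (\coker u^*)$ for $q \ge 1$. The module $M^q$ is annihilated by $I$, and its support is the zero set of~$I$.
\end{thm}

\begin{proof}
See \cite[Thms.~2.5 and~2.16]{BV88}, and also \cite[Sec.~A2.6]{Eis95}. The last sentence holds because $I$ is the zeroth Fitting ideal of $\coker u^*$.
\end{proof}

\subsection{Results of Nobile and Grothendieck}

Let $X$ be a reduced complex space of pure dimension $n$, embedded in an open subset of $\C^m$. The Gauss map sends a point of $X_\sm$ to its cotangent space, viewed as an $n$-dimensional quotient of $(\C^m)^*$. The closure of its graph is the Nash blow-up of $X$.

\begin{thm}[Nobile] \label{thm:Nobile}
If the Nash blow-up maps isomorphically onto $X$, then $X$ is smooth.
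\end{thm}

\begin{proof}
See \cite[Thm.~2]{Nob75}.
\end{proof}

\begin{thm}[Purity] \label{thm:purity}
Let $R$ be a local complete intersection ring which is regular in codimension two, and let $R \subset R'$ be a finite extension of normal domains. If the extension is \'etale in codimension one, then it is \'etale.
\end{thm}

\begin{proof}
Apply \cite[Exp.~X, Thm.~3.4]{SGA2} at a generic point of the branch locus.
\end{proof}

\section{The weak generalized LZ problem}

This section contains the proof of Theorem~\ref{thm:weak}. In both parts, the sheaf under consideration has a finite free resolution, so it has the same generic rank on all components of $X$. On a component of dimension $m$, this rank is $\binom mp$. Since $\binom mp < \binom np$ for $m < n$, we may assume that $X$ has pure dimension $n$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}(1)]
Embed $X$ in an open subset of $\C^m$, and set $V = (\C^m)^*$. Let $\Gr$ be the Grassmannian of $n$-dimensional quotients of $V$, and let $\Gr'$ be the Grassmannian of $\binom np$-dimensional quotients of $\bw^p V$. Consider
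\[ \iota \colon \Gr \lto \Gr', \qquad U \longmapsto \bw^p U. \]
This map is injective, since $U^*$ is the smallest subspace of $V^*$ whose $p$-th exterior power contains $\bw^p U^*$. It has constant rank, since it is $\GL(V)$-equivariant and $\Gr$ is homogeneous. As $\Gr$ is compact, $\iota$ is a closed embedding.

The surjection $\bw^p V \otimes \O_X \to \Omt_X^p$ onto a free sheaf defines a holomorphic map $X \to \Gr'$. On $X_\sm$, this is the Gauss map followed by $\iota$. Because $X$ is reduced and $X_\sm$ is dense, the map factors through $\Gr$. So the Gauss map extends holomorphically to $X$, and the Nash blow-up is the graph of the extension. Theorem~\ref{thm:Nobile} shows that $X$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(2)]
Let $\mf p \subset \O_{X,x}$ be a prime such that $A = (\O_{X,x})_{\mf p}$ has depth at most one. By Serre's criterion, it suffices to prove that $A$ is regular.

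Set $M = (\Omega^p_{X,x})_{\mf p}$. The module $M^{**}$ has finite projective dimension, and $\depth M^{**} \ge \depth A$. So it is free. Since $A$ is reduced, $M^* \cong M^{***}$ is free as well. A free presentation $F_1 \to F_0 \to M \to 0$ gives an exact sequence
\[ 0 \lto M^* \lto F_0^* \lto F_1^* \lto M' \lto 0. \]
Here $M'$ has finite projective dimension, so $\pd M' \le \depth A \le 1$. Hence the image of $F_0^* \to F_1^*$ is free, and $M^*$ is a direct summand of $F_0^*$. It follows that $F_0 \to M^{**}$ is surjective. Thus $(\Omt^p_{X,x})_{\mf p} = M^{**}$ is free.

This means that $\Omt_X^p$ is free at the general points of the zero set of $\mf p$. By part (1), these are smooth points of $X$. The Jacobian criterion now shows that $A$ is regular.
\end{proof}

\section{Euler characteristics and the Jacobian matrix}

Here we prove Theorem~\ref{thm:key}, whose notation we keep. Let $\mf m$ be the maximal ideal of $R$, and set $d = e - c = \dim R$.

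\subsection{The fundamental class}

Take a second set of variables $w_1, \dots, w_e$, and put
\[ \cR = k[[v, w]] / \big( f(v), f(w) \big). \]
The ring $k[[v,w]]/(f(v))$ is flat over $k[[w]]$. Hence the $f_l(w)$ form a regular sequence in it, and $\cR$ is flat over $R$ via $v_i \mapsto w_i$. Choose power series $a_{il}$ with
\[ f_l(w) - f_l(v) = \sum_i a_{il}(v, w) \, (w_i - v_i). \]
Then $a_{il}(v,v) = \del f_l / \del v_i$. By Theorem~\ref{thm:Tate}, applied to $k[[v,w]]/(f(v))$, the algebra
\[ G = \cR \langle \xi_1, \dots, \xi_e, \eta_1, \dots, \eta_c \rangle, \qquad
\del \xi_i = w_i - v_i, \quad \del \eta_l = z_l := \sum_i a_{il} \xi_i, \]
is a free resolution of $R = \cR/(w - v)$ over $\cR$. Let $\Lambda = \cR \langle \xi \rangle \subset G$ be the Koszul subalgebra. Each $z_l$ is a cycle of $\Lambda$, and so is $z = z_1 \cdots z_c \in \Lambda_c$. Define $\theta \colon G_d \to \cR$ by
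\[ z \cdot (g|_{\eta = 0}) = \theta(g) \cdot \xi_1 \cdots \xi_e. \]

\begin{lem}[Cocycle property] \label{lem:cocycle}
The map $\theta$ is a chain map $G \to \cR[d]$.
\end{lem}

\begin{proof}
We must check that $\theta(\del g) = 0$ for $g \in G_{d+1}$. If $g \in \Lambda_{d+1}$, then $zg \in \Lambda_{e+1} = 0$, so $z \cdot \del g = \pm \del(zg) = 0$. If $g$ is a monomial involving some $\eta_l$, then $(\del g)|_{\eta = 0}$ lies in the ideal $(z_1, \dots, z_c)$ of $\Lambda$. This ideal is annihilated by $z$.
\end{proof}

Let $N$ be a bounded complex of $R$-modules of finite length. We form $G \otimes_R N$ using the variables $w$, and we regard it as a complex of $R$-modules through the variables $v$. By flatness, $G \otimes_R N \to N$ is a quasi-isomorphism. Since a power of $\mf m$ annihilates $N$, we have $\cR \otimes_R N = R \otimes_k N$, with $R$ acting on the first factor. So $\theta$ gives a morphism
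\[ \theta_N \colon N \xleftarrow{\ \sim\ } G \otimes_R N \lto R[d] \otimes_k N \]
in $\D(R)$. Composing with the multiplication map $\mu \colon R \otimes_k N \to N$, we obtain
\[ \bar\theta_N \colon N \lto R[d] \otimes_R N. \]

\begin{lem}[Non-vanishing on the residue field] \label{lem:nonzero}
The morphism $\theta_k \colon k \to R[d]$ is not zero.
\end{lem}

\begin{proof}
The free resolution $G \otimes_R k$ of $k$ contains $\Lambda' = \Lambda \otimes_R k$, which is the Koszul complex of $-v_1, \dots, -v_e$ over $R$. We keep the names $z_l$ and $z$ after setting $w = 0$.

First we show that $z$ is not a boundary in $\Lambda'$. Consider the Koszul algebra $k[[v]] \langle \xi_1, \dots, \xi_e, \eps_1, \dots, \eps_c \rangle$ with $\del \xi_i = -v_i$ and $\del \eps_l = f_l$. Both $v$ and $f$ are regular sequences. So this algebra maps quasi-isomorphically onto $\Lambda'$, and also onto $k \langle \eps \rangle$ with zero differential. The elements $\eps_l + \sum_i a_{il}(v,0) \xi_i$ are cycles. Their product maps to $z$ in $\Lambda'$ and to $\eps_1 \cdots \eps_c \ne 0$ in $k \langle \eps \rangle$. Hence the homology class of $z$ is not zero.

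Now suppose that $\theta_k = 0$. Then there is a linear form $h$ on $\Lambda'_{d-1}$ such that $\theta = h \circ \del$ on $\Lambda'_d$. Multiplication into $\Lambda'_e \cong R$ is a perfect pairing, so $h$ is multiplication by some $z' \in \Lambda'_{c+1}$. For every $g \in \Lambda'_d$ we have $z'g = 0$, and therefore
\[ z g = z' \cdot \del g = (-1)^c \, (\del z') \cdot g. \]
So $z = (-1)^c \del z'$, a contradiction.
\end{proof}

\subsection{A trace formula}

Let $E$ be an $R$-module and $F$ a bounded complex of finite free $R$-modules. A chain map $\phi \colon F \to E \otimes_R F$ has a supertrace
\[ \str \phi = \sum_i (-1)^i \tr \phi_i \in E. \]
It depends only on the homotopy class of $\phi$, that is, only on the morphism in $\D(R)$ defined by $\phi$. If $F'$ is a second such complex, then chain maps $\beta \colon F' \to F$ and $\psi \colon F \to E \otimes_R F'$ satisfy $\str \big( (1 \otimes \beta) \psi \big) = \str(\psi \beta)$.

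\begin{prp}[$\bar\theta$ detects the Euler characteristic] \label{prp:trace}
Let $N$ be a bounded complex of $R$-modules of finite length. If $N$ is perfect and $\bar\theta_N = 0$, then $\chi(N) = 0$.
\end{prp}

\begin{proof}
Let $R[d] \to J$ be the minimal injective resolution. Since $R$ is Gorenstein, $J$ lives in degrees $0, \dots, d$, and $J_i$ is the direct sum of the injective hulls $E(R/\mf q)$ with $\dim R/\mf q = i$. In particular, $E := J_0$ is a subcomplex of $J$. Choose $B = R/\mf m^a$, with $a \ge 1$, such that $N$ is a complex of $B$-modules.

\begin{clm} \label{clm:rho}
There are finitely many elements $e_\nu \in E$ and $b_\nu \in B$ with the following property. For every bounded complex $N'$ of finite $B$-modules,
\[ \rho_{N'} \colon N' \lto E \otimes_k N', \qquad s \longmapsto \sum_\nu e_\nu \otimes b_\nu s, \]
is an $R$-linear chain map, and $\rho_{N'}$ and $\theta_{N'}$ induce the same morphism $N' \to J \otimes_k N'$ in $\D(R)$.
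\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:rho}]
The complex $G \otimes_R B$ resolves $B$ by finite free modules over $R \otimes_k B$. If $\mf q \ne \mf m$, then some $v_i$ acts invertibly on $E(R/\mf q) \otimes_k B$, while it acts nilpotently on $B$. Hence $\Ext^*_{R \otimes_k B}(B, J_i \otimes_k B) = 0$ for $i > 0$. It follows that the composition
\[ G \otimes_R B \xrightarrow{\ \theta \otimes 1\ } R[d] \otimes_k B \lto J \otimes_k B \]
is homotopic, over $R \otimes_k B$, to a chain map with values in $E \otimes_k B$. This module sits in degree zero, so the latter map factors through an $(R \otimes_k B)$-linear map $\rho \colon B \to E \otimes_k B$. Write $\rho(1) = \sum e_\nu \otimes b_\nu$. The claim follows by tensoring the maps and the homotopy with $N'$ over $B$.
\end{proof}

Let $\bar b_\nu \in k$ be the residue class of $b_\nu$, and set $\sigma = \sum \bar b_\nu e_\nu = \rho_k(1) \in E$. By Claim~\ref{clm:rho} for $N' = k$ and Lemma~\ref{lem:nonzero}, we have $\sigma \ne 0$.

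Choose a quasi-isomorphism $\alpha \colon F \to N$ from a bounded complex of finite free modules. The complex $F' = R \otimes_k N$ is also bounded and finite free. So there is a chain map $\beta \colon F' \to F$ such that $\alpha \beta$ is homotopic to $\mu$. We compute the supertrace of
\[ \phi \colon F \xrightarrow{\ \alpha\ } N \xrightarrow{\ \rho_N\ } E \otimes_R F' \xrightarrow{\ 1 \otimes \beta\ } E \otimes_R F \]
in two ways.

Since $\alpha$ is invertible in $\D(R)$, the hypothesis $\bar\theta_N = 0$ means that $(1 \otimes \beta) \theta_N \colon N \to R[d] \otimes_R F$ is zero. By Claim~\ref{clm:rho}, the composition of $\phi$ with $E \otimes_R F \to J \otimes_R F$ is then zero in $\D(R)$. But $E \otimes_R F \to J \otimes_R F$ is a quasi-isomorphism, because $F_{\mf q}$ is split exact for all $\mf q \ne \mf m$. Hence $\phi = 0$ in $\D(R)$, and $\str \phi = 0$.

On the other hand, $\str \phi = \str(\rho_N \alpha \beta) = \str(\rho_N \mu)$. The map $\rho_N \mu$ sends $1 \otimes s$ to $\sum e_\nu \otimes b_\nu s$. Since $b_\nu - \bar b_\nu$ is nilpotent, the trace of $b_\nu$ on the $k$-vector space $N_i$ is $\bar b_\nu \dim_k N_i$. Therefore
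\[ 0 = \str \phi = \sum_i (-1)^i \dim_k N_i \cdot \sum_\nu \bar b_\nu e_\nu = \chi(N) \cdot \sigma. \]
As $\sigma \ne 0$ and $k$ has characteristic zero, we conclude that $\chi(N) = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

Let $\mf a \subset S$ be the ideal of $c \times c$ minors of $u$, and let $A_S \to \mf a$ be a free resolution. Set $A = A_S \otimes_S R$. The composition $A_S \to \mf a \subset S$ induces a chain map $\iota \colon A \to R$. Since $A$ is a complex of free modules in non-negative degrees, $A \otimes_R -$ preserves quasi-isomorphisms. So $\iota$ defines morphisms
\[ \iota_C \colon A \otimes_R C \lto C, \]
natural in $C \in \D(R)$.

\begin{lem}[Factorization through the minors] \label{lem:factor}
Let $N$ be a bounded complex of $R$-modules of finite length. If $\iota_N = 0$ in $\D(R)$, then $\bar\theta_N = 0$.
\end{lem}

\begin{proof}
Setting $w = v$ turns $G$ into $\bar G = R \langle \xi, \eta \rangle$, with $\del \xi_i = 0$ and $\del \eta_l = \sum_i (\del f_l / \del v_i) \xi_i$. It turns $\theta$ into a chain map $\bar\theta \colon \bar G \to R[d]$. By construction, $\bar\theta_N$ is represented by
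\[ G \otimes_R N \lto \bar G \otimes_R N \xrightarrow{\ \bar\theta \otimes 1\ } R[d] \otimes_R N. \]
So it suffices to factor $\bar\theta$ through $\iota[d]$, up to homotopy.

Both $\bar G$ and $\bar\theta$ are defined over $S$. Indeed, let $G_S = S \langle \xi, \eta \rangle$ with $\del \xi_i = 0$ and $\del \eta_l = \sum_i u_{il} \xi_i$. Define $\theta_S \colon G_S \to S[d]$ by the same formula as $\theta$, using the product of the elements $\sum_i u_{il} \xi_i$ in place of $z$. The proof of Lemma~\ref{lem:cocycle} shows that $\theta_S$ is a chain map, and $\theta_S \otimes_S R = \bar\theta$.

The coefficients of that product are the $c \times c$ minors of $u$, so $\theta_S$ has values in $\mf a[d]$. Since $G_S$ is a complex of free modules in non-negative degrees, $\theta_S$ lifts up to homotopy along the quasi-isomorphism $A_S[d] \to \mf a[d]$. Now tensor with $R$.
\end{proof}

\begin{lem}[Vanishing on truncations] \label{lem:trunc}
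The complex
\[ C = \big( 0 \lto \coker(K_{j+1} \to K_j) \lto K_{j-1} \lto \cdots \lto K_0 \lto 0 \big) \]
satisfies $\iota_C = 0$ in $\D(R)$.
\end{lem}

\begin{proof}
The composition $A_S \otimes_S L \to L \to M$ is zero, because $\mf a M = 0$. Since $L \to M$ is a resolution, $A_S \otimes_S L \to L$ is null-homotopic. Tensoring the homotopy with $R$ gives $\iota_K = 0$.

Let $K'$ be the kernel of the surjection $K \to C$. It has no homology in degrees $\le j$, so the same is true of $(A \otimes_R K')[1]$. As $C$ is concentrated in degrees $\le j$, there are no nonzero morphisms $(A \otimes_R K')[1] \to C$ in $\D(R)$. Consequently,
\[ \Hom_{\D(R)}(A \otimes_R C, C) \lto \Hom_{\D(R)}(A \otimes_R K, C) \]
is injective. By naturality, it sends $\iota_C$ to the composition of $\iota_K$ with $K \to C$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By assumption, the complex $C$ of Lemma~\ref{lem:trunc} is perfect and has homology of finite length. The sum in the theorem is $\chi(C)$.

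We first replace $C$ by a quasi-isomorphic bounded complex $N$ whose terms have finite length. This is done by descending induction on the degree. Suppose that the terms of degree greater than $i$ have finite length. Then so does the module $Z_i \subset C_i$ of cycles. By the Artin--Rees lemma, $\mf m^a C_i \cap Z_i = 0$ for large $a$. So the subcomplex $\mf m^a C_i \to \del(\mf m^a C_i)$ is exact. After dividing by it, the term of degree $i$ has finite length too.

Lemma~\ref{lem:trunc} gives $\iota_N = 0$, and Lemma~\ref{lem:factor} gives $\bar\theta_N = 0$. By Proposition~\ref{prp:trace}, we have $\chi(C) = \chi(N) = 0$.
\end{proof}

\section{The generalized LZ problem for complete intersections}

We turn to Theorem~\ref{thm:main}. Write $X = \{ f_1 = \dots = f_c = 0 \}$ in a neighbourhood of $x = 0 \in \C^{n+c}$, where $c \ge 1$ and all $f_l$ vanish to order at least two at $x$. Let $S$, $I$, $L^q$ and $M^q$ be as in Section~\ref{sec:koszul}. We make $\O_X$ an $S$-algebra by sending $u$ to the Jacobian matrix of $f$. The zero set of $I \O_X$ is then $X_\sg$. For $0 \le q \le n$, set
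\[ K^q = L^q \otimes_S \O_X, \qquad \sC^q_j = \coker \big( \del_{j+1} \colon K^q_{j+1} \to K^q_j \big). \]
By Theorem~\ref{thm:generic}, the complex $L^q$ is split exact at every prime not containing $I$. So the homology of $K^q$ is supported on $X_\sg$.

\begin{lem}[$K^q$ computes the differential forms] \label{lem:forms}
Let $1 \le p \le n$ and $q = n - p$. Then in $K^q$ we have
\[ \sC^q_{q+1} \cong \Omega_X^p \qquad \text{and} \qquad \img \del_{q+1} \cong \Omt_X^p. \]
If $X$ is normal and $q \ge 1$, then $\ker \del_q \cong \Omega_X^{[p]}$.
\end{lem}

\begin{proof}
The term $K^q_{q+1}$ is $\Omega^p_{\C^{n+c}}|_X$, and the image of $\del_{q+2}$ is $\sum_l \dif f_l \wedge \Omega^{p-1}_{\C^{n+c}}|_X$. This gives the first isomorphism. The maps
\[ \Omega_X^p \twoheadrightarrow \img \del_{q+1} \hookrightarrow \ker \del_q \]
are isomorphisms on $X_\sm$. The middle sheaf is torsion-free, so it is $\Omt_X^p$. If $X$ is normal, then the last sheaf is reflexive, being the kernel of a map of free sheaves, and $X_\sg$ has codimension at least two. So this sheaf is $\Omega_X^{[p]}$.
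\end{proof}

\begin{lem}[Exactness in high degrees] \label{lem:exact}
We have $H_i(K^q)_x = 0$ for all $i > n+1-d$.
\end{lem}

\begin{proof}
Otherwise, let $\mf p \subset \O_{X,x}$ be a minimal prime in the union of the supports of these modules. It contains the image of $I$, so its height is at least $d$. The complex $K^q_{n+1} \to \dots \to K^q_{n+1-d}$ has length $d$, and its localization at $\mf p$ contradicts Lemma~\ref{lem:acyclic}.
\end{proof}

Thus $\sC^q_j$ has finite projective dimension for $j \ge n+1-d$. The decisive step is the converse.

\begin{prp}[Cokernels in low degrees] \label{prp:infinite}
For $0 \le q \le n$ and $0 \le j \le n-d$, we have $\pd \sC^q_j = \infty$.
\end{prp}

\begin{proof}
Suppose that $\sC^q_j$ has finite projective dimension at $x$. Then the same is true at all nearby points. So we may replace $x$ by a point near which $X_\sg$ is a manifold of dimension $n-d$. (The order of vanishing of the $f_l$ plays no role in this proof.)

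Put $e = c + d$, and choose coordinates $v_1, \dots, v_e, t_1, \dots, t_{n-d}$ centred at $x$ such that $X_\sg = \{ v = 0 \}$. A change of coordinates multiplies the Jacobian matrix by an invertible matrix, so it does not affect the isomorphism class of $K^q$.

Let $k$ be the field of fractions of $\C\{t\}$. Taylor expansion in $v$ identifies the completion of $\C\{v,t\}_{(v)}$ with $k[[v]]$, compatibly with the derivations $\del / \del v_i$. Hence the completed localization of $\O_{X,x}$ at the prime $(v)$ is
\[ R = k[[v_1, \dots, v_e]] / (f_1, \dots, f_c). \]
This is a complete intersection of dimension $d$, and it is flat over $\O_{X,x}$. The ideal $IR$ is primary to the maximal ideal. So the complex $K = L^q \otimes_S R$ has homology of finite length. By flatness, the module $C_j = \coker(K_{j+1} \to K_j)$ has finite projective dimension over $R$.

The first $e$ rows of $u$ form a matrix which maps to $(\del f_l / \del v_i)$. Its $c \times c$ minors lie in $I$, so they annihilate $M^q$. Theorem~\ref{thm:key} therefore applies and gives
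\begin{equation} \label{eqn:low}
\sum_{i=0}^j (-1)^i \lambda \big( H_i(K) \big) = 0.
\end{equation}

Next we express $H_i(K)$ as a Tor module over a regular local ring. The maps $k[[v]] \to R$ and $S \to R$ give a surjection $k[[v]] \otimes_\C S \to R$. Let $Q$ be the localization of its source at the preimage of the maximal ideal. Then $Q$ is a regular local ring with residue field $k$, it is flat over $S$, and $R$ is a quotient of $Q$. The module $M = M^q \otimes_S Q$ has the free resolution $L^q \otimes_S Q$, whence
\[ H_i(K) = \Tor_i^Q(M, R). \]
The support of $M$ is the zero set of $IQ$. This is a proper ideal, of height at least $n+1$ by flatness. So $M \ne 0$, and
\[ \dim M + \dim R \le \dim Q - (n+1) + d < \dim Q. \]
Theorem~\ref{thm:chi}(1) gives $\chi_0 = 0$. Subtracting~\eqref{eqn:low}, we find $\chi_{j+1} = 0$. By Theorem~\ref{thm:chi}(2), we have $H_i(K) = 0$ for all $i > j$.

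It follows that $0 \to K_{n+1} \to \dots \to K_j$ is a free resolution of $C_j$. In particular,
\[ \Tor^R_{n+1-j}(C_j, k) = H_{n+1}(K \otimes_R k) = \Tor^Q_{n+1}(M, k). \]
The right-hand side is not zero, because $n+1 \le \grade M \le \pd_Q M \le n+1$. Hence
\[ \pd_R C_j = n+1-j > d = \depth R, \]
which contradicts the Auslander--Buchsbaum formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $q = n-p$. We begin with the finite values. If $p \le d$, then Lemmas~\ref{lem:forms} and~\ref{lem:exact} show that
\[ 0 \lto K^q_{n+1} \lto \cdots \lto K^q_{q+1} \lto \Omega_X^p \lto 0 \]
is a free resolution of length $p$. The entries of its differentials are linear combinations of partial derivatives of the $f_l$, which vanish at $x$. So the resolution is minimal. Since $K^q_{n+1} \ne 0$, we get $\pd \Omega_X^p = p$. If $p \le d-1$, then also $H_{q+1}(K^q) = 0$, and so $\Omt_X^p = \Omega_X^p$. If $p \le d-2$, then $X$ is normal and moreover $H_q(K^q) = 0$, and so $\Omega_X^{[p]} = \Omega_X^p$.

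For the infinite values, we combine Lemma~\ref{lem:forms} with Proposition~\ref{prp:infinite}. If $p \ge d+1$, then $q+1 \le n-d$, so $\Omega_X^p \cong \sC^q_{q+1}$ has infinite projective dimension. If $p \ge d$, then $q \le n-d$, and the exact sequence
\[ 0 \lto \Omt_X^p \lto K^q_q \lto \sC^q_q \lto 0 \]
gives $\pd \Omt_X^p = \infty$. Finally, let $d-1 \le p \le n-1$, so that $0 \le q-1 \le n-d$. If $X$ is normal, the exact sequence
\[ 0 \lto \Omega_X^{[p]} \lto K^q_q \lto K^q_{q-1} \lto \sC^q_{q-1} \lto 0 \]
gives $\pd \Omega_X^{[p]} = \infty$. If $X$ is not normal, the same conclusion is contained in Theorem~\ref{thm:weak}(2).
\end{proof}

\begin{rem} \label{rem:resolution}
Let $V_0$ be the vector space spanned by the coordinates on $\C^{n+c}$, and $W_0$ the one spanned by the $f_l$. For $p \le d-2$, we have just seen that $\Omega_X^{[p]} = \Omega_X^p$ has a minimal free resolution whose $i$-th term is
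\[ \Sym^i W_0 \otimes_\C \bw^{p-i} V_0 \otimes_\C \O_X, \qquad 0 \le i \le p. \]
Its differentials are induced by $f \mapsto \dif f$. So it is equivariant for every group of linear transformations of $\C^{n+c}$ which preserves $W_0$. All this remains true in the smooth case $c = 0$, where $W_0 = 0$.
\end{rem}

\section{Complete intersection covers and the case of $(n-1)$-forms}

It remains to prove Theorem~\ref{thm:cover} and Corollary~\ref{cor:n-1}. Let $\pi \colon (y \in Y) \to (x \in X)$ be a complete intersection cover, and write $R_0 = \O_{X,x} \subset R = \O_{Y,y}$. Although $\pi$ need not be flat, the resolutions we are interested in can be pulled back.

\begin{lem}[Pull-back of resolutions] \label{lem:pullback}
If $F$ is a finite free resolution of $M = \Omega^{[p]}_{X,x}$ over $R_0$, then $F \otimes_{R_0} R$ is a free resolution of $\Omega^{[p]}_{Y,y}$ over $R$.
\end{lem}

\begin{proof}
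Let $\mf q \subset R$ be a prime of height $h$. Then $\mf p = \mf q \cap R_0$ also has height $h$. Since $M$ is reflexive, we have $\depth M_{\mf p} \ge \min \{ 2, \depth (R_0)_{\mf p} \}$, and hence $\pd M_{\mf p} \le \max \{ 0, h-2 \}$. So $(F \otimes_{R_0} R)_{\mf q}$ is homotopy equivalent to a complex of finite free modules in degrees $0, \dots, \max \{ 0, h-2 \}$.

The ring $R$ is Cohen--Macaulay. If $F \otimes_{R_0} R$ had homology in positive degrees, then Lemma~\ref{lem:acyclic} would be violated at a minimal prime of its support. Thus $F \otimes_{R_0} R$ resolves $M \otimes_{R_0} R$. By the Auslander--Buchsbaum formula, this module has depth at least $\min \{ 2, h \}$ at every prime of height $h$. So it is reflexive. The pull-back map $M \otimes_{R_0} R \to \Omega^{[p]}_{Y,y}$ is an isomorphism in codimension one, and therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
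Assume that $\Omega^{[p]}_{X,x}$ has a finite free resolution $F$. By Lemma~\ref{lem:pullback}, we have $\pd \Omega_Y^{[p]} < \infty$. Theorem~\ref{thm:main} then gives condition (3). In particular, $R$ is regular in codimension two.

Let $R'$ be the normalization of $R_0$ in the Galois closure of the extension of fraction fields. It is \'etale in codimension one over $R_0$, and hence over $R$. By Theorem~\ref{thm:purity}, it is \'etale over the strictly henselian ring $R$. So $R' = R$. This means that $\pi$ is the quotient by a finite group $\Gamma$ acting faithfully on $(y \in Y)$.

Choose an embedding $Y \subset \C^{n+c}$ of minimal dimension for which the action is linear. Since $\Gamma$ is finite, we may choose minimal generators $f_1, \dots, f_c$ of the ideal of $Y$ which span a $\Gamma$-stable vector space $W_0$. They vanish to order at least two. Let $V_0$ be the span of the coordinates, on which $\Gamma$ acts faithfully.

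We now have two equivariant free resolutions of $\Omega^{[p]}_{Y,y}$. The first is $F \otimes_{R_0} R$, with $\Gamma$ acting through $R$. It shows that $\Gamma$ acts trivially on all the spaces $\Tor_i^R(\Omega^{[p]}_{Y,y}, \C)$. The second is the minimal resolution of Remark~\ref{rem:resolution}. It identifies these spaces, for $i = 0$ and $i = 1$, with
\[ \bw^p V_0 \qquad \text{and} \qquad W_0 \otimes \bw^{p-1} V_0. \]

Let $g \in \Gamma$. As $g$ is trivial on $\bw^p V_0$, the product of any $p$ of its $n+c$ eigenvalues on $V_0$ is $1$. Since $1 \le p < n+c$, all the eigenvalues are equal, say to $\zeta$, and $\zeta^p = 1$. Hence $\Gamma = \mu_r$ for some $r \mid p$, acting by scalars. This is condition (2). As $g$ is also trivial on $W_0 \otimes \bw^{p-1} V_0$, it acts on $W_0$ as multiplication by $\zeta^{1-p} = \zeta$. So the monomials in the $f_l$ have degree congruent to $1$ modulo $r$. This is condition (1).

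Conversely, assume (1)--(3). Then $\mu_r$ acts on $V_0$ and $W_0$ through the same character. Since $r \mid p$, it acts trivially on each $\Sym^i W_0 \otimes \bw^{p-i} V_0$. The module of invariants of $\Omega^{[p]}_{Y,y}$ is $\Omega^{[p]}_{X,x}$, because both are reflexive over $R_0$ and they agree in codimension one. Taking invariants in the resolution of Remark~\ref{rem:resolution}, we therefore obtain a minimal free resolution of $\Omega^{[p]}_{X,x}$ with terms $\Sym^i W_0 \otimes \bw^{p-i} V_0 \otimes R_0$. Its length is $0$ if $c = 0$, and $p$ if $c > 0$.
\end{proof}

\begin{rem}
The case where $c > 0$ and $r > 1$ does occur. For $1 < r \mid p$ and $p \le n-2$, take the Fermat hypersurface $Y \subset \C^{n+1}$ of degree $r+1$. Then $X = Y/\mu_r$ satisfies $\pd \Omega_X^{[p]} = p$. By Theorem~\ref{thm:purity}, it is not a complete intersection.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:n-1}]
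In case (1), apply Theorem~\ref{thm:cover} with $p = n-1$. The singular locus of $Y$ cannot have codimension $n+1$ or more, so it is empty. Hence $c = 0$ and $X \cong V_{n,r}$, with $r \mid n-1$.

In case (2), we may assume that $\Omega_X^{[n-1]}$ is free on all of $X$. By case (1), each point outside the given analytic subset is isomorphic to some $V_{n,r}$ with $r \mid n-1$. Such a point is smooth if $n = 2$, and at worst an isolated singularity if $n \ge 3$. Thus $X$ is smooth in codimension two. By \cite[Thm.~1.6]{Gra15}, a normal singularity which is smooth in codimension two and on which $\Omega^{[n-1]}$ is free is isomorphic to $V_{n,r}$ for some $r \mid n-1$.
\end{proof}

\begin{thebibliography}{OAI26}

\bibitem[ALJ89]{ALJ89}
B.~Ang\'eniol and M.~Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours 38, Hermann, Paris, 1989.

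\bibitem[BV88]{BV88}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem[Gra15]{Gra15}
P.~Graf, \emph{The generalized Lipman--Zariski problem}, Math. Ann. \textbf{362} (2015), 241--264; arXiv:1405.1244.

\bibitem[Hoc84]{Hoc84}
M.~Hochster, \emph{Euler characteristics over unramified regular local rings}, Illinois J. Math. \textbf{28} (1984), 281--285.

\bibitem[K\"al11]{Kal11}
R.~K\"allstr\"om, \emph{The Zariski--Lipman conjecture for complete intersections}, J. Algebra \textbf{337} (2011), 169--180; corrected version at arXiv:1003.4241.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

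\bibitem[Leb74]{Leb74}
K.~Lebelt, \emph{Torsion \"au{\ss}erer Potenzen von Moduln der homologischen Dimension~1}, Math. Ann. \textbf{211} (1974), 183--197.

\bibitem[Lic66]{Lic66}
S.~Lichtenbaum, \emph{On the vanishing of Tor in regular local rings}, Illinois J. Math. \textbf{10} (1966), 220--226.

\bibitem[Lip65]{Lip65}
J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965), 874--898.

\bibitem[Lip87]{Lip87}
J.~Lipman, \emph{Residues and traces of differential forms via Hochschild homology}, Contemp. Math. 61, Amer. Math. Soc., 1987.

\bibitem[MV19]{MV19}
C.~Miller and S.~Vassiliadou, \emph{(Co)torsion of exterior powers of differentials over complete intersections}, J. Singul. \textbf{19} (2019), 131--162.

\bibitem[Nob75]{Nob75}
A.~Nobile, \emph{Some properties of the Nash blowing-up}, Pacific J. Math. \textbf{60} (1975), 297--305.

\bibitem[OAI26]{OAI26}
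OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[PS73]{PS73}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Ser00]{Ser00}
J.-P.~Serre, \emph{Local algebra}, Springer Monographs in Mathematics, Springer, 2000.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem[SS72]{SS72}
G.~Scheja and U.~Storch, \emph{Differentielle Eigenschaften der Lokalisierungen analytischer Algebren}, Math. Ann. \textbf{197} (1972), 137--170.

\bibitem[SS75]{SS75}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

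\bibitem[Tat57]{Tat57}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[Vet70]{Vet70}
U.~Vetter, \emph{\"Au{\ss}ere Potenzen von Differentialmoduln reduzierter vollst\"andiger Durchschnitte}, Manuscripta Math. \textbf{2} (1970), 67--75.

\end{thebibliography}

\end{document}
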